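# Analytic computation of the non-Gaussianity generated by the bounce in loop quantum cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study second-order perturbations across the kinetic-dominated bounce of loop quantum cosmology (LQC) and obtain two results. The first is the bispectrum generated by the bounce at large wavenumber, including its amplitude, phase and shape, with an error bound and no fitted parameter. For one ordering of the cubic Hamiltonian it has a closed form, and for two others it is an explicit one-dimensional integral. The second is a lower bound on the one-loop correction to the power spectrum, independent of quartic vertices and counterterms. It shows that this correction is controlled by the density at the bounce, and that it exceeds the tree-level imprint of the bounce at sufficiently large wavenumber.

## 1. Introduction

In LQC, inflation is preceded by a bounce at Planckian density. Agullo, Bolliet and Sreenath [1,2] computed the resulting bispectrum numerically. They found that $f_{\rm NL}$ decays as $e^{-\alpha k_t/k_{\rm LQC}}$, where $k_t=k_1+k_2+k_3$ and $\alpha\simeq0.647$. They traced this decay to a complex singularity of the scale factor, treating the singularity as a pole and the modes as plane waves. Later templates [3,4], which underlie the comparisons with the cosmic microwave background (CMB) [4,5], multiply this exponential by an amplitude and a shape chosen by hand. The most recent computation [6], for a modified model, is again numerical.

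The tests of perturbation theory in Refs. [1,2,6] keep only the terms produced by the nonlinear relation between the curvature and inflaton perturbations. As Ref. [6] notes, loops with two cubic vertices are a separate question. Ref. [7] approaches it, in the modified model, by comparing the cubic and quadratic Hamiltonians.

We address both points. First, we derive the full leading asymptotics of the bounce bispectrum. The singularity is a branch point, and the departure of the modes from plane waves contributes at leading order. Second, we use the result to bound the omitted loop from below.

## 2. The Bounce Bispectrum in the Dressed Metric Approach

We set $\hbar=1$ and $\kappa=8\pi G$, and take $a=1$ and $p_\phi>0$ at the bounce. For the parameters of Ref. [1], the potential there is about $10^{-9}$ of the density $\rho_B$. As in the analytical treatments of Refs. [2,4], we set $V=0$ during this epoch. All our proofs concern this model, for which

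$$a=(1+\tau^2)^{1/6},\qquad \tau=\omega t,\qquad \omega=\sqrt{3\kappa\rho_B}=\sqrt3\,k_{\rm LQC}.\tag{1}$$

Let $y=\omega\eta$ and $q=k/\omega$, with a prime denoting $d/dy$. The effective potential of the dressed metric mode equation vanishes with $V$ [8,9]. We choose the Minkowski vacuum in the remote past, so the mode functions are $\varphi_k^*=F/\sqrt{2k}$, where

$$(a^2F')'+q^2a^2F=0,\qquad aFe^{-iqy}\to1\quad(y\to-\infty).\tag{2}$$

Define $u=-3p_\phi/(a\pi_a)$ and $u_0=\sqrt{3\kappa/2}$. In the interaction picture, after one spatial integration by parts, the flat-gauge cubic Hamiltonian of Ref. [2] (Eq. (2.5) of Ref. [4]) is

$$\begin{aligned}\mathcal H^{(3)}=\int d^3x\,\Big\{&\frac{a^3u}{2}\,\delta\phi\big[\delta\dot\phi^2+a^{-2}(\nabla\delta\phi)^2\big]+a^3\delta\dot\phi\,N^i\partial_i\delta\phi\\&-\frac{a^3u}{2\kappa}\,\delta\phi\big[(\partial_iN^i)^2-\partial_iN^j\partial_jN^i\big]\\&+p_\phi\,\delta\phi^2\Big[\frac u2\dot\phi\,(u^2-u_0^2)\,\delta\phi-u^2\delta\dot\phi-\frac u2\,\partial_iN^i\Big]\Big\}.\end{aligned}\tag{3}$$

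The shift $N^i$ is a gradient, with $\partial_iN^i=-u\,\delta\dot\phi+\dot\phi\,(u^2-u_0^2)\,\delta\phi$ (Eq. (2.9) of Ref. [6]).

Inverse powers of $\pi_a$ are ambiguous in LQC [9]. The Friedmann constraint gives $u^2\to u_0^2$, while the substitution $1/\pi_a\to-H/(2a^2\rho)$ gives $u\to u_0s$, with $s=\tau/\sqrt{1+\tau^2}$. We treat three ways of combining them.

* **Rule I.** Insert the shift into (3), reduce with $u^2\to u_0^2$, and replace the remaining $u$ by $u_0s$.
* **Rule II.** Make these replacements in the shift and in each coefficient separately, and then multiply. This is the ordering of Ref. [6].
* **Rule III.** Replace every $u$ by $u_0s$. Then $\dot u=\dot\phi\,(u_0^2-u^2)$, so $\partial_iN^i=-\partial_t(u\,\delta\phi)$. The effective potential of Ref. [2], $\dot\phi^2(u_0^2-u^2)-\dot\phi\dot u$, again vanishes when the dots are evaluated along (1).

Consider a nondegenerate triangle with sides $q_i$, opposite angles $\theta_i$ and area $\Delta$. Write

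$$q_t=q_1+q_2+q_3,\qquad Q=q_1q_2q_3,\qquad \delta=\min_i\,(q_t-2q_i)>0 .$$

Insert three modes $\varphi^*_{k_i}$ in (3), sum over the six contractions and integrate over time. This gives

$$\mathcal A=\frac{3g}{4}\,\frac{\mathcal I}{\sqrt{k_1k_2k_3}},\qquad g=\kappa\sqrt{\rho_B},\tag{4}$$

$$\begin{aligned}\mathcal I=\int_{-\infty}^\infty dy\,\Big\{a^2\sum_{\rm cyc}\Big[&\frac{q_1^2}{2}sF_1F_2F_3+sF_1F_2'F_3'+\frac{q_1\cos\theta_2}{q_3}F_1F_2'G_3\\&+\frac{q_1\cos\theta_3}{q_2}F_1G_2F_3'-\frac32\sin^2\theta_1\,Z_1\Big]+w\,(F_1F_2F_3)'\Big\}.\end{aligned}\tag{5}$$

The $w$ term comes from the last line of (3), up to a total derivative. The rules differ as follows.

| Rule | $G_i$ | $Z_1$ | $w$ |
|---|---|---|---|
| I | $sF_i'$ | $sF_1F_2'F_3'$ | $0$ |
| II | $sF_i'$ | $sF_1G_2G_3$ | $s^2-1$ |
| III | $(sF_i)'$ | $sF_1G_2G_3$ | $1-s^2$ |

We show below that (5) converges. It is therefore the limit of the windowed integral used in Ref. [1] to isolate the bounce, as the window widens.

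Let $\mathcal R_k=(2\pi^2\mathcal P_{\mathcal R}/k^3)^{1/2}e^{i\vartheta_k}$ be the linear curvature mode at the end of inflation. First-order perturbation theory gives the bounce contribution

$$B_{\mathcal R}^{\rm b}=2\,{\rm Im}\,[\mathcal R_{k_1}\mathcal R_{k_2}\mathcal R_{k_3}\mathcal A].\tag{6}$$

In the convention of Ref. [1], and neglecting the variation of $\mathcal P_{\mathcal R}$ among the three modes,

$$f^{\rm b}_{\rm NL}=-\frac54\,\frac{g}{\sqrt{2\pi^2\mathcal P_{\mathcal R}}}\,\frac{Q}{\sum_iq_i^3}\,{\rm Im}\big[e^{i(\vartheta_{k_1}+\vartheta_{k_2}+\vartheta_{k_3})}\,\mathcal I\big].\tag{7}$$

Interactions during inflation [10,11] add a separate contribution.

## 3. Analytical Method and Results

Fix $\varepsilon>0$, and assume $q_t\ge1$ and $\min_iq_i\ge\varepsilon q_t$. The constants $C$, and those implied by $O(\cdot)$, depend only on $\varepsilon$. In particular, they remain bounded as the triangle flattens. We first continue the background and the modes to complex time, and then estimate the time integrals.

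**The background.** The function $y(\tau)=\int_0^\tau(1+x^2)^{-1/6}dx$ is a Schwarz–Christoffel map. It takes ${\rm Re}\,\tau>0$ conformally onto the convex region bounded by the segment $[-i\sigma,i\sigma]$ and two rays leaving $\pm i\sigma$ at angles $\pm\pi/3$. Here

$$\sigma=\int_0^1(1-x^2)^{-1/6}dx=\frac{\sqrt\pi\,\Gamma(5/6)}{2\,\Gamma(4/3)}=\sqrt3\,\alpha\simeq1.120 .$$

By reflection, $a$, $1/a$ and $s$ are analytic on $|{\rm Im}\,y|\le\sigma$, except at $y=\pm i\sigma$.

Put $z=\sigma+iy$. Expanding $y(\tau)$ at $\tau=i$ and inverting gives

$$a=\big(\tfrac53z\big)^{1/5}\big[1+O(z^{6/5})\big],\qquad s=i\big(\tfrac53z\big)^{-3/5}\big[1+O(z^{6/5})\big].\tag{8}$$

The brackets are convergent series in $z^{6/5}$. At the ends of the strip, $|a|$ grows as $|z|^{1/2}$ and $s=\pm1+O(|z|^{-3})$. All these expansions may be differentiated. Hence

$$W\equiv\frac{\partial_z^2a}{a}=-\frac{4}{25z^2}+r(z),\qquad |r|\le C\min\big(|z|^{-4/5},|z|^{-2}\big)$$

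for $0<{\rm Re}\,z\le\sigma$. On the upward line $\mathcal C$ defined by ${\rm Re}\,z=1/q_t$, it follows that $\int_{\mathcal C}|r|\,|dz|\le C$.

**The modes.** The function $v=e^{\sigma q}aF$ satisfies $\partial_z^2v=(q^2+W)v$, with $v\sim e^{qz}$ as ${\rm Im}\,z\to-\infty$. We compare it with Bessel functions, a standard method near a double pole [12]. Set $\nu=3/10$, $\Phi=2\sin\pi\nu=2\cos(\pi/5)$ and

$$\psi_\pm(\zeta)=\sqrt{2\pi\zeta}\,I_{\pm\nu}(\zeta),\qquad \psi_K=\sqrt{\frac{2\zeta}{\pi}}\,K_\nu=\frac{\psi_--\psi_+}{\Phi},\qquad \psi=\psi_++e^{i\pi/5}\psi_K .\tag{9}$$

With $\zeta=qz$, these solve the mode equation for $r=0$. Their standard asymptotics give $\psi\sim e^\zeta$ as ${\rm Im}\,\zeta\to-\infty$, and $\psi\sim e^\zeta+2i\sin(\pi/5)\,e^{-\zeta}$ as ${\rm Im}\,\zeta\to+\infty$. Along $\mathcal C$, therefore,

$$v(z)=\psi(qz)+\frac1{2q}\int^z_{1/q_t-i\infty}\big[\psi(qz)\psi_K(qx)-\psi_K(qz)\psi(qx)\big]\,r(x)\,v(x)\,dx .$$

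On $\mathcal C$ we have $\varepsilon\le{\rm Re}\,\zeta\le1$, so $\psi$, $\psi_K$ and their $\zeta$-derivatives are bounded. Gronwall's inequality then gives, uniformly on $\mathcal C$,

$$v=\psi+O(1/q),\qquad q^{-1}\partial_zv=\partial_\zeta\psi+O(1/q).\tag{10}$$

Define $A_\pm(z)$ by $v=A_+e^{qz}+A_-e^{-qz}$ and $q^{-1}\partial_zv=A_+e^{qz}-A_-e^{-qz}$. Define $A^0_\pm$ in the same way from $\psi(qz)$. We have $\partial_zA_\pm=\pm e^{\mp qz}Wv/(2q)$ and $\int_{\mathcal C}|z|^{-2}|dz|=\pi q_t$. Together with (10), these imply

$$\|A_\pm\|,\ \|A_\pm^0\|\le C,\qquad \|A_\pm-A_\pm^0\|\le C/q,\tag{11}$$

where $\|f\|=\sup_{\mathcal C}|f|+\int_{\mathcal C}|\partial_zf|\,|dz|$. This norm is submultiplicative.

The limit of $A_-$ as ${\rm Im}\,z\to+\infty$ also gives the tree-level number of quanta created by the bounce:

$$n_0=|\beta_k|^2=4\sin^2(\pi/5)\,e^{-4\sigma q}\,[1+O(1/q)].\tag{12}$$

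**The time integrals.** Apart from factors depending only on the $q_i$, each term of (5) has the form $e^{-\sigma q_t}\int h\,\tilde v_1\tilde v_2\tilde v_3\,dz$. Here $\tilde v_i$ is either $v_i$ or $q_i^{-1}\partial_zv_i$. Near zero, $h=h_0[1+O(z^{6/5})]$ with $h_0\propto z^{-\lambda}$. At infinity, $h=O(|z|^{-1/2})$ and $\partial_zh=O(|z|^{-3/2})$.

The integrand is a sum of eight terms $\pm hAAA\,e^{\Omega z}$, with $\Omega=\pm q_1\pm q_2\pm q_3$ and $|\Omega|\ge\delta$. One integration by parts proves convergence. Since the integrand tends to zero at the ends of the strip, we may move the contour to $\mathcal C$.

Let $\tilde\psi_i$ be the approximation (10) to $\tilde v_i$. We claim that

$$\Big|\int_{\mathcal C}\big(h\,\tilde v_1\tilde v_2\tilde v_3-h_0\,\tilde\psi_1\tilde\psi_2\tilde\psi_3\big)dz\Big|\le\begin{cases}C/\delta,&\lambda=4/5,\\ C\,(1+q_t^{\lambda-2}+1/\delta),&\lambda>1.\end{cases}\tag{13}$$

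In the second case, $1/\delta$ may be dropped if $h$ is integrable at infinity.

For $\lambda=4/5$, we have $\|h-h_0\|\le C$ and $\|h_0\|\le Cq_t^{4/5}$. Then (11) gives $\|hAAA-h_0A^0A^0A^0\|\le C$, and integration by parts gives $C/\delta$.

For $\lambda>1$, Eq. (10) bounds the part $|{\rm Im}\,z|\le1$ by

$$C\int\big(|z|^{6/5-\lambda}+q_t^{-1}|z|^{-\lambda}\big)|dz|\le C\,(1+q_t^{\lambda-2}).$$

On $|{\rm Im}\,z|\ge1$, each of the two integrals is $O(1/\delta)$ by parts, or $O(1)$ if $h$ is integrable. This proves (13).

**The bispectrum.** Define, with cyclic permutations,

$$C_1=3-\Big(\frac{q_2}{q_3}+\frac{q_3}{q_2}\Big)\cos\theta_1-\frac32\sin^2\theta_1,\qquad C_0=\sum_{\rm cyc}\sin^2\theta_1\Big(q_2^2+q_3^2-\frac32q_2q_3\cos\theta_1\Big),$$

and let

$$b(\theta)=\int_0^\theta\sin^{3/5}x\,dx,\qquad E=\cos\frac\pi5+3i\sin\frac\pi5,\qquad \gamma=\frac{2^{6/5}\pi}{\Gamma(4/5)} .$$

**Result 1.** *For rule I, $\mathcal I=e^{-\sigma q_t}\,[S_{\rm I}+O(q_t)]$, where*

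$$S_{\rm I}=i\gamma\Big(\frac35\Big)^{4/5}\Big\{\frac{E\,C_0\,Q^{1/5}}{(2\Delta)^{2/5}}+\frac35\,Q^{4/5}\sum_{i=1}^3\frac{C_i}{q_i^{3/5}}\big[E\,b(\theta_i)-e^{i\pi/5}b(\pi)\big]\Big\}.\tag{14}$$

*For rules II and III, $\mathcal I=e^{-\sigma q_t}\,[S_\mu+O(q_t^{9/5}+q_t\delta)]$, with $\mu=1/5$ and $\mu=4/5$ respectively. Here, with $D=\partial_z-\mu/z$,*

$$S_\mu=-\frac{54}{25}\frac{\Delta^2}{Q^2}\,U_\mu,\qquad U_\mu=\sum_{\rm cyc}q_1^2\int_{\mathcal C}\frac{dz}{z^2}\,\psi(q_1z)\,[D\psi(q_2z)]\,[D\psi(q_3z)].\tag{15}$$

*The function $S_{\rm I}$ is homogeneous of degree $9/5$, and $S_\mu$ of degree $3$. Each is nonzero for almost every shape.*

We begin with rule I. Let

$$X_0=\int a^2sF_1F_2F_3\,dy,\quad X_1=\int a^2s'F_1'F_2F_3\,dy,\quad Y_1=\int a^2sF_1F_2'F_3'\,dy,$$

and cyclically. Integrating $(sF_1F_3\,a^2F_2')'$ and using (2) gives $Y_1+Y_3=q_2^2X_0-X_2$, since the boundary terms fall as $|y|^{-1/2}$. Thus

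$$Y_1=q_2q_3\cos\theta_1\,X_0+\tfrac12(X_1-X_2-X_3).$$

Because $q_3=q_1\cos\theta_2+q_2\cos\theta_1$, Eq. (5) reads $\mathcal I=\sum_i(\frac12q_i^2X_0+C_iY_i)$. The law of cosines turns this into the exact identity

$$\mathcal I=C_0X_0+\frac12\sum_{\rm cyc}C_1\,(X_1-X_2-X_3).\tag{16}$$

Put $f_i=z^{-4/5}\psi(q_iz)$ and define

$$M=\int_{\mathcal C}z^{8/5}f_1f_2f_3\,dz,\qquad L_1=\int_{\mathcal C}z^{3/5}(\partial_zf_1)f_2f_3\,dz .$$

The integral $X_0$ has $\lambda=4/5$. The integral $X_1$ consists of a term with $\lambda=9/5$, multiplied by $q_1$, and a term with $\lambda=14/5$. Both of these are integrable at infinity. Using (8), (13) and $\partial_y=i\partial_z$, we find

$$e^{\sigma q_t}X_0=\big(\tfrac35\big)^{4/5}M+O(1/\delta),$$

$$e^{\sigma q_t}X_1=\big(\tfrac35\big)^{9/5}\int_{\mathcal C}\partial_z(z^{3/5}f_1)\,f_2f_3\,dz+O(q_t)=-\big(\tfrac35\big)^{9/5}(L_2+L_3)+O(q_t).$$

Heron's formula gives $\sin^2\theta_i=O(\delta/q_t)$. Hence $C_0=O(q_t\delta)$, which cancels the factor $1/\delta$ in the first error. Equation (16) becomes

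$$e^{\sigma q_t}\mathcal I=\big(\tfrac35\big)^{4/5}\Big[C_0M+\tfrac35\sum_iC_iL_i\Big]+O(q_t).\tag{17}$$

To evaluate $M$ and $L_1$, expand each $\psi$ as in (9). By the triangle inequality, terms with two or three factors $\psi_K$ decay exponentially to the right of $\mathcal C$. They vanish by Jordan's lemma. Since $E=3e^{i\pi/5}-\Phi$, what remains is

$$M=-\frac E\Phi M_{+++}+\frac{e^{i\pi/5}}{\Phi}\big(M_{-++}+M_{+-+}+M_{++-}\big),\tag{18}$$

and likewise for $L_1$. The subscripts indicate which of $\psi_\pm$ occupies each place.

Every integrand with one minus sign is odd and single-valued, so its integral is $i\pi$ times its residue at zero. Only $L_{1,-++}$ has a pole. The leading terms of the Bessel series, together with $b(\pi)=\sqrt\pi\,\Gamma(4/5)/\Gamma(13/10)$, give

$$L_{1,-++}=-i\Phi\gamma\,b(\pi)\,Q^{4/5}q_1^{-3/5}.$$

The $+++$ integrands are $z^{8/5}$ times an even entire function. Moving $\mathcal C$ to the imaginary axis produces the factor $2i\cos(4\pi/5)=-i\Phi$ and two classical integrals (Ref. [13], §13.46), valid when the $q_i$ form a triangle:

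$$\int_0^\infty J_\nu(q_1t)J_\nu(q_2t)J_\nu(q_3t)\,t^{1-\nu}dt=\frac{2^{\nu-1}\Delta^{2\nu-1}}{\sqrt\pi\,\Gamma(\nu+\frac12)\,Q^\nu},$$

$$\int_0^\infty J_{\nu+1}(q_1t)J_\nu(q_2t)J_\nu(q_3t)\,t^{-\nu}dt=\frac{(q_2q_3/2)^\nu}{\sqrt\pi\,\Gamma(\nu+\frac12)\,q_1^{\nu+1}}\int_0^{\theta_1}\sin^{2\nu}x\,dx .$$

They yield $M_{+++}=-i\Phi\gamma\,Q^{1/5}(2\Delta)^{-2/5}$ and $L_{1,+++}=-i\Phi\gamma\,b(\theta_1)\,Q^{4/5}q_1^{-3/5}$. Therefore

$$M=\frac{i\gamma E\,Q^{1/5}}{(2\Delta)^{2/5}},\qquad L_1=\frac{i\gamma\,Q^{4/5}}{q_1^{3/5}}\big[E\,b(\theta_1)-e^{i\pi/5}b(\pi)\big].$$

Substitution in (17) proves (14).

We turn to rules II and III. The steps leading to (16) reduce the terms of (5) other than $Z_i$ to three kinds:

* $X_0\sum_{\rm cyc}\sin^2\theta_1\,(q_2^2+q_3^2)$;
* bounded multiples of $X_1$, $X_2$ and $X_3$;
* the $w$ term, which has the same exponents $\lambda$ as $X_1$ and is integrable at infinity.

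Since $M=O(\delta^{-1/5})$, all of these are $O(q_t^{9/5}e^{-\sigma q_t})$.

The integral of $a^2Z_1$ has terms with $\lambda=2,3,4$, multiplied by two, one and zero powers of the $q_i$ respectively. By (13),

$$e^{\sigma q_t}\int a^2Z_1\,dy=\frac9{25}\int_{\mathcal C}\frac{dz}{z^2}\,\psi(q_1z)\,[D\psi(q_2z)]\,[D\psi(q_3z)]+O\big(q_t^2(1+1/\delta)\big).$$

Multiplying by $-\frac32\sin^2\theta_1=-6\Delta^2q_1^2/Q^2=O(\delta/q_t)$ and summing proves (15) with the stated error.

It remains to show that the shapes do not vanish identically. The integrals in $U_\mu$ converge absolutely, so $U_\mu$ is continuous up to flattened triangles. Set $q_1=1$ and let $q_3\to0$. At small argument, $\psi=p_{1/5}\zeta^{1/5}+p_{4/5}\zeta^{4/5}+O(\zeta^{11/5})$, and both coefficients are nonzero by (9). Since $D$ annihilates $z^\mu$,

$$q_3^{\mu-1}D\psi(q_3z)\to(1-2\mu)\,p_{1-\mu}\,z^{-\mu},$$

and the left side stays bounded on a fixed contour. Dominated convergence and one integration by parts give

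$$q_3^{\mu-1}U_\mu\to(1-2\mu)(2-\mu)\,p_{1-\mu}\,\Lambda(3+\mu),\tag{19}$$

where

$$\Lambda(\lambda)\equiv\int_{\mathcal C}z^{-\lambda}\psi(z)^2dz=\frac{2i\pi^{3/2}\,\Gamma(\frac{\lambda-1}2)}{\Gamma(\frac\lambda2)\,\Gamma(\frac\lambda2+\nu)\,\Gamma(\frac\lambda2-\nu)},\qquad\lambda>1 .$$

To obtain this value, close the contour to the right, which removes the terms containing $\psi_K$. For $1<\lambda<2+2\nu$, the remaining term is $4\pi i\cos[\pi(\nu+\frac{1-\lambda}2)]$ times the Weber–Schafheitlin integral (Ref. [13], §13.41)

$$\int_0^\infty t^{1-\lambda}J_\nu(t)^2dt=\frac{\Gamma(\lambda-1)\,\Gamma(\nu+1-\frac\lambda2)}{2^{\lambda-1}\,\Gamma(\frac\lambda2)^2\,\Gamma(\nu+\frac\lambda2)} .$$

Analytic continuation in $\lambda$ gives the formula for $\Lambda$. The limit (19) is thus nonzero, including along flattened triangles. For $S_{\rm I}$, nonvanishing near flattened triangles follows from (23) below.

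Finally, the shapes are real-analytic on nondegenerate triangles. For (14) this is explicit. For (15), split each tail into its eight exponential components and rotate each contour towards the side on which it decays. The zeros therefore have measure zero, which completes the proof of Result 1.

**The one-loop power spectrum.** Let $n$ be the occupation number of the mode $\vec k$ leaving the bounce, and $c$ the expectation value of the product of the annihilation operators for $\pm\vec k$. Subsequent linear evolution gives

$$\mathcal P_{\mathcal R}=\mathcal P_0\,\big[1+2n+2\,{\rm Re}(c\,e^{2i\chi_k})\big],$$

where $\mathcal P_0$ and $\chi_k$ are the spectrum and mode phase of the outgoing vacuum. Thus $n$ and $c$ are the smooth and oscillating imprints of the bounce.

We work in formal perturbation theory, with the interaction switched on and off smoothly. We allow any regularization that preserves unitarity, homogeneity and isotropy. Cubic vertices are of order $g$, while quartic vertices and quadratic counterterms are of order $g^2$. Write $n=n_0+n_1+\dots$ and $c=c_0+c_1+\dots$, where $n_1$ and $c_1$ are of order $g^2$. The relative one-loop correction to the imprint is

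$$\mathcal E_k=\max\big(|n_1|/n_0,\ |c_1|/|c_0|\big).$$

When the regulators and the switching are removed, the left sides below are understood as lower limits.

**Result 2.** *For any quartic vertices and counterterms, and for every $k$,*

$$|n_1|+|c_1|\ge\frac{\mathcal N_k}{1+2n_0},\qquad \mathcal E_k\ge\frac{\mathcal N_k}{n_0(3+4n_0)},\tag{20}$$

*where, with the last integral taken over triangles having $q_1=q$,*

$$\mathcal N_k=\frac12\int\frac{d^3p}{(2\pi)^3}\,|\mathcal A(k,p,|\vec k+\vec p|)|^2=\frac{9g^2}{128\pi^2q^2}\int dq_2\,dq_3\,|\mathcal I|^2 .\tag{21}$$

*Moreover,*

$$\liminf_{q\to\infty}\frac{\mathcal E_k}{g^2q^{13/5}}>0.07\quad\text{(rule I)},\qquad\liminf_{q\to\infty}\frac{\mathcal E_k}{g^2q^{3}}>0\quad\text{(rules II and III)}.\tag{22}$$

The proof uses the loss of purity of a Fourier mode, an idea developed in Refs. [14,15]. The quantity $(n+\frac12)^2-|c|^2$ is invariant under Bogoliubov transformations, so we may evaluate it with the incoming operators $\hat A_{\vec k}$.

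In that basis $c=O(g^2)$, and its square is negligible. The occupation number is the squared norm, per unit volume, of $\hat A_{\vec k}\hat U|0\rangle$, where $\hat U$ is the interaction-picture evolution. This vector starts at order $g$, where only a single cubic vertex contributes. The three-scalar vertex gives (21). Vertices involving tensor modes lead to orthogonal states and can only add to it. Fatou's lemma preserves the lower bound when the regulators are removed. At order $g^2$, therefore,

$$(1+2n_0)\,n_1-2\,{\rm Re}(c_0^*c_1)\ge\mathcal N_k .$$

Both inequalities in (20) follow from $|c_0|^2=n_0(1+n_0)$.

To prove (22), set $q_2=xq+\delta/2$ and $q_3=(1-x)q+\delta/2$. Then $q_t=2q+\delta$ and $dq_2\,dq_3=q\,dx\,d\delta$. Because Result 1 is uniform near flattened triangles, it applies as $q\to\infty$ at fixed $x\in(0,1)$ and $\delta>0$.

For rule I, $q^{-9/5}e^{\sigma q_t}\mathcal I\to S_{\rm I}(1,x,1-x)$. In this limit $\theta_1=\pi$, $\theta_2=\theta_3=0$ and $C_1=1+1/\xi$, with $\xi=x(1-x)$. The first term of (14) vanishes, and the terms $i=2,3$ in the braces are real multiples of $e^{i\pi/5}$. Multiplying the braces by $e^{-i\pi/5}$ and taking the imaginary part gives

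$$|S_{\rm I}(1,x,1-x)|\ge\big(\tfrac35\big)^{9/5}\gamma\,b(\pi)\sin\tfrac{2\pi}5\;\xi^{4/5}(1+1/\xi).\tag{23}$$

The constant in front is $5.405$. In terms of Euler's beta function,

$$\int_0^1\xi^{8/5}(1+1/\xi)^2dx=B(\tfrac35,\tfrac35)+2B(\tfrac85,\tfrac85)+B(\tfrac{13}5,\tfrac{13}5)\simeq3.137 .$$

Fatou's lemma now gives

$$\liminf_{q\to\infty}\frac{\mathcal N_k}{g^2q^{13/5}e^{-4\sigma q}}\ge\frac{9}{256\pi^2\sigma}\int_0^1|S_{\rm I}(1,x,1-x)|^2dx>0.291 .\tag{24}$$

With (12) and (20), this proves the first part of (22).

For rules II and III, $\Delta^2\sim Q\delta/2$, so

$$q^{-2}e^{\sigma q_t}\mathcal I\to-\frac{27\,\delta}{25\,\xi}\,U_\mu(1,x,1-x).$$

By (19), this is nonzero on an interval of $x$. Fatou's lemma gives $\liminf\mathcal N_k/(g^2q^3e^{-4\sigma q})>0$, which proves the second part.

## 4. Discussion

Result 1 establishes the decay rate proposed in Refs. [1,2] and supplies the factor multiplying it. The rate is the same for the three rules, but the prefactor of $f^{\rm b}_{\rm NL}$ grows as $k^{9/5}$ for rule I and as $k^3$ for rules II and III. The bispectrum thus distinguishes orderings that have identical linear dynamics at the bounce.

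For example, (14) gives $S_{\rm I}(q,q,q)\simeq(-20.2+1.2i)\,q^{9/5}$. With $\mathcal P_{\mathcal R}=2.2\times10^{-9}$, the equilateral $f^{\rm b}_{\rm NL}$ then oscillates within the asymptotic envelope

$$1.5\times10^4\;\kappa\sqrt{\rho_B}\;(k/k_{\rm LQC})^{9/5}\,e^{-1.94\,k/k_{\rm LQC}} .$$

Equations (7), (14) and (15) can replace the large-wavenumber part of the templates used for the CMB. The rapid phase responsible for the averaging found in Ref. [4] is still present. We have not repeated that projection.

Result 2 shows that the bound $|\Delta\mathcal P_{\mathcal R}/\mathcal P_{\mathcal R}|\le10^{-4}$ of Ref. [1] does not settle the validity of perturbation theory. The terms kept there are of relative order $\epsilon f_{\rm NL}\mathcal P_{\mathcal R}$, with $\epsilon$ the slow-roll parameter. The term (21) is of order $\kappa^2\rho_B$, which by (7) scales as $f_{\rm NL}^2\mathcal P_{\mathcal R}$, and it carries no slow-roll factor. By (22), the loop exceeds the tree-level imprint at large enough $k$ for any $\rho_B$, although that imprint is exponentially small there.

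Our results have three limitations. They assume $V=0$ around the bounce, the mode equation (2) and a vacuum in the remote past. The error bounds are not uniform in the squeezed limit. Finally, we have not evaluated the constants in those bounds or compared with numerical solutions, so values at $k\simeq k_{\rm LQC}$ are extrapolations.

Such an extrapolation of (20) and (24) suggests a one-loop correction to $\mathcal P_{\mathcal R}$ of order $10^{-2}\kappa^2\rho_B$ or larger. This is about one percent for the density used in Ref. [1], where $\kappa^2\rho_B=1$. It is of order unity for the commonly used value $\rho_B=0.41/G^2$, where $\kappa^2\rho_B\simeq259$. Since (20) holds for every $k$, a numerical evaluation of (21), which needs only the tree-level amplitude, would test this estimate.
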